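\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eb}{\bar{\mathfrak{e}}}
\newcommand{\const}{\mathfrak{c}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{\mathbf{p}_{\mathrm{f}}}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\ad}{a^\dagger}
\newcommand{\dom}{\mathcal{D}}
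\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title[The ultra-violet problem in the semi-relativistic model]
{The ultra-violet problem in the\\ semi-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at non-zero charge $\ee$, the ultra-violet cutoff $\kappa$
of the semi-relativistic Pauli-Fierz model with spin cannot be removed
by any choice of the bare mass $m$. The binding energy in a fixed
Coulomb potential is at least $c\,(m+\kappa\,e^{-C/\ee^2})$, for all
$\ee,\kappa>0$ and $m\ge0$. It therefore diverges at least linearly at
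fixed charge, and it can stay bounded only if $\ee^2=O(1/\ln\kappa)$.
Around its minimum the mass shell has a slope larger than $\delta$ on at
most $n(\delta)(1+\ee^{-2})$ dyadic momentum scales. Hence every
ultra-violet limit of the mass shell at non-zero charge grows
sublinearly; it is neither a hyperboloid nor a paraboloid. The results
hold at arbitrary coupling. They rest on a soft photon identity for the
Weyl operator, which forces its velocity at zero energy to vanish in
states with a bounded number of photons per scale.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec-intro}

\subsection{The general framework}

\noindent
Hamiltonian models of an electron coupled to the quantized radiation
field contain an ultra-violet (UV) cutoff $\kappa$. The traditional
way to remove it is mass renormalization: the bare mass is allowed to
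depend on $\kappa$, so that observable quantities may have limits. The
two simplest observables are the binding energy of hydrogen and the mass
shell, that is, the lowest energy of the free electron at given total
momentum.

The semi-relativistic (SR) Pauli-Fierz model, studied by Miyao and Spohn
\cite{MiyaoSpohn}, is a natural candidate for this program, because its
kinetic energy grows only linearly. Its infra-red behavior at weak
coupling was analyzed by K\"onenberg and Matte \cite{KM} with a variant
of Pizzo's iterative method \cite{Pizzo}. They showed that the mass shell
is twice differentiable and strictly convex on any given ball, and they
constructed dressed ground states. Their cutoff is fixed, and the
charges they can treat tend to zero as $\kappa\to\infty$. It is left open
whether a relativistic mass shell, or finite atomic energies, can be
recovered in that limit.

The following is known about large cutoffs. The self-energy in the SR
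model is of order $\kappa$; see \cite{LiebLoss2000} for bounds and
\cite{KM2} for the leading term. The radiation field never lowers the
binding energy \cite{HiroshimaSasaki} and in fact strictly raises it
\cite{KM2}, but these results do not show that it grows with $\kappa$.
In the non-relativistic model the binding energy can be renormalized to
first order in the fine structure constant \cite{HainzlSeiringer}.
Non-perturbative bounds for that model and for the no-pair model are
given in \cite{LiebLoss2002}; for a recent negative result on the
non-relativistic effective mass see \cite{Futakuchi}. The closest
precursor of our work is the theorem of Deckert and Pizzo
\cite{DeckertPizzo}. It states that, at weak coupling, the mass shell of
a spinless relativistic particle linearly coupled to a scalar field
becomes flat as $\kappa\to\infty$.

We prove that mass renormalization fails in the SR model with spin, for
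every charge. The spin is what makes the question delicate. Without it,
the vacuum fluctuations of the vector potential act like a large mass
under the square root. With it, the kinetic energy is a function of a
Weyl operator, which has no gap. Formal second order perturbation theory
then yields only a logarithmic correction to the shape of the mass
shell, and the problem is to control arbitrarily many momentum scales of
equal importance.

Our argument does not follow these scales one by one. We first bound the
number of photons on each scale in states of low energy. Then we show
that, in such states, the Weyl operator cannot keep a non-zero velocity
at zero energy over too many scales. The starting point is a commutator
with a soft annihilation operator, as in the proofs of absence of ground
states in \cite{Froehlich,HaslerHerbst}. We also use that limits of soft
fields commute with hard observables, an idea familiar from
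\cite{Buchholz}. The new step is to apply both ideas to the Weyl operator
instead of the Hamiltonian, and to the whole non-commutative algebra
generated by its velocities.

\subsection{The model and main results}

\noindent
Let $\sF$ be the bosonic Fock space over $L^2(\RR^3\times\ZZ_2)$, let
$\Hf:=d\Gamma(|\V{k}|)$ and $\Pf:=d\Gamma(\V{k})$, and put
$\vp(f):=2^{-1/2}(\ad(f)+a(f))$. As in \cite{KM} the coupling function is
$$
\V{G}(\V{k},\lambda):=(2\pi)^{-3/2}\,1_{|\V{k}|<\kappa}\,
|\V{k}|^{-1/2}\,\veps_\lambda(\V{k})\,.
$$
The real polarization vectors complete $\V{k}/|\V{k}|$ to an orthonormal
basis. After a unitary transformation we may assume that they depend on
$\V{k}/|\V{k}|$ only. For a charge $\ee>0$ and a bare mass $m\ge0$, the
SR Pauli-Fierz Hamiltonian in $L^2(\RR^3_{\V{x}},\CC^2)\otimes\sF$ is
$$
\mathbb{H}:=\sqrt{\big(\vsigma\cdot(-i\nabla_{\V{x}}
+\ee\,\vp(e^{-i\V{k}\cdot\V{x}}\V{G}))\big)^2+m^2}+\Hf\,,
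$$
where $\vsigma$ is the triple of Pauli matrices. Conjugation with
$e^{i\Pf\cdot\V{x}}$ and a Fourier transformation turn it into the direct
integral of the operators
\begin{equation}\label{def-H}
H(\V{P}):=\sqrt{w(\V{P})^2+m^2}+\Hf\,,\qquad
w(\V{P}):=\vsigma\cdot(\V{P}-\Pf+\ee\,\vp(\V{G}))\,,
\end{equation}
acting in $\CC^2\otimes\sF$. We call $w(\V{P})$ the Weyl operator.

Let $\sC\subset\CC^2\otimes\sF$ consist of the vectors with finitely many
non-zero $n$-photon components, each of compact support. These vectors
are analytic for $w(\V{P})$, so $w(\V{P})$ is essentially self-adjoint on
$\sC$; see \cite[Lemma~A.1]{KM}. For $m=1$ and all $\ee,\kappa>0$, the
operator $H(\V{P})$ is self-adjoint on $\dom(\Hf)$ and $\sC$ is a core
\cite[Lemma~2.2(i)]{KM}. A change of $m$ is a bounded perturbation. The
mass shell and the self-energy are
$$
E(\V{P}):=\inf\mathrm{Spec}[H(\V{P})]\,,\qquad
\Sigma:=\inf_{\V{P}}E(\V{P})=\inf\mathrm{Spec}[\mathbb{H}]\,.
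$$
For $\gamma>0$, the binding energy in the potential $-\gamma/|\V{x}|$ is
$$
\Eb:=\Sigma-\inf\big\{\SP{\Psi}{(\mathbb{H}-\gamma/|\V{x}|)\,\Psi}:\,
\Psi\in\dom(-\Delta_{\V{x}})\cap\dom(\Hf),\ \|\Psi\|=1\big\}\,.
$$
It is finite if and only if $\gamma\le2/\pi$; see \cite{KMS} and the
summary in \cite[Section~2]{KM2}. We regard $\gamma$ as a parameter
independent of $\ee$.

\begin{thm}\label{thm-binding}
For every $\gamma>0$ there are $c,C>0$ such that, for all
$\ee,\kappa>0$ and $m\ge0$,
\begin{equation}\label{main-binding}
\Eb\ge c\,\big(m+\kappa\,e^{-C/\ee^2}\big)\,.
\end{equation}
In particular, if $m$ and $\ee$ are functions of $\kappa$ such that $\Eb$
stays bounded as $\kappa\to\infty$, then $\ee^2=O(1/\ln\kappa)$.
\end{thm}

\begin{thm}\label{thm-shell}
For every $\delta>0$ there is $n\in\NN$ with the following property. Let
$\ee,\kappa>0$, $m,\Lambda\ge0$, and $E(\V{P})\le\Sigma+\Lambda$. Then
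\begin{equation}\label{main-shell}
\sup_{|\V{q}|\le r}|E(\V{P}+\V{q})-E(\V{P})|\le\Lambda+\delta\,r
\end{equation}
holds for all $r\in\{2^{-i}\kappa:\,i\in\NN_0\}$ with $r\ge\Lambda$, with
at most $n\,(1+\ee^{-2})$ exceptions.
\end{thm}

\begin{cor}\label{cor-limit}
(1) Let $E_\nu$ and $\Sigma_\nu$ belong to parameters with
$\kappa_\nu\to\infty$, $\inf_\nu\ee_\nu>0$, and arbitrary $m_\nu\ge0$.
Suppose that $E_\nu(\V{P}_\nu)-\Sigma_\nu$ is bounded and that
$$
\cE(\V{q}):=\lim_{\nu\to\infty}
\big(E_\nu(\V{P}_\nu+\V{q})-E_\nu(\V{P}_\nu)\big)\in\RR
$$
exists for every $\V{q}$. Then $\cE(\V{q})=o(|\V{q}|)$ as
$|\V{q}|\to\infty$. If $\cE$ is convex, or if $m_\nu\to\infty$, then
$\cE=0$.

\smallskip

\noindent(2) Let $m=0$ and $\ee>0$. At every minimizer $\V{P}_*$ of $E$,
we have $E(\V{P}_*+\V{q})=\Sigma+o(|\V{q}|)$ as $\V{q}\to\V{0}$.

\smallskip

\noindent(3) Fix $\ee>0$ and $m\ge0$, and let $\V{P}_*$ minimize the mass
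shell with bare mass $0$ and cutoff $1$. Then, for every $R>0$,
$$
\limsup_{\kappa\to\infty}\,\sup_{|\V{q}|\le R}
\big(E(\kappa\V{P}_*+\V{q})-\Sigma\big)\le m\,.
$$
\end{cor}

\noindent
The proofs are completed in Section~\ref{sec-final}.

\begin{rem}
(1) At fixed $\ee$ and $\gamma\le2/\pi$ the order $m+\kappa$ in
\eqref{main-binding} is sharp. Indeed, the vacuum as a trial vector gives
$\Sigma\le m+\const\,\ee\kappa$. Moreover, $\mathbb{H}$ increases with
$m$, and for $m=0$ the finite infimum of
$\mathbb{H}-\gamma/|\V{x}|$ is proportional to $\kappa$, by scaling.
Hence $\Eb\le m+C(\ee)\,\kappa$.

\smallskip

\noindent(2) The condition $\ee^2=O(1/\ln\kappa)$ has the form of Landau's
zero charge relation, although the model contains no vacuum
polarization. For $m=0$, formal perturbation theory gives a correction
of order $-\ee^2|\V{P}|\ln(\kappa/|\V{P}|)$ to the mass shell. This
suggests that the power $\ee^{-2}$ in both theorems is optimal. We do not
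prove a matching bound. The constants $c$, $C$, $n$ come from a
compactness argument and are not explicit.

\smallskip

\noindent(3) We expect that $\cE=0$ in all cases of
Corollary~\ref{cor-limit}(1), but we do not prove it. Our results exclude
every non-constant convex limit. They do not exclude, for instance, a
limit with a dip of bounded depth.

\smallskip

\noindent(4) The function $E$ is continuous and tends to infinity, so
minimizers exist \cite[Section~2]{KM2}. We do not need to know that they
lie at the origin. Part~(2) of the corollary says that an electron without
bare mass has zero velocity at its lowest energy. The obstruction to
massless charges was discussed, in a different setting, in
\cite{MorchioStrocchi}.\hfill$\Diamond$
\end{rem}

\noindent
Section~\ref{sec-rb} reduces second differences of $H(\V{P})$ to the
velocity of the Weyl operator near zero energy. Section~\ref{sec-number}
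contains the bound on the photon number, and Section~\ref{sec-velocity}
shows that the velocity is small on most scales.

\smallskip

\noindent{\bf Convention.}
The symbols $\const,\const_1,\ldots$ denote positive universal constants.
In particular, they do not depend on $\ee$, $\kappa$, $m$, $\V{P}$, or on
the momentum scale. We write $\langle B\rangle_\psi$ for the quadratic
form of $B$ at $\psi$, and we set $\eb:=\min\{\ee,1\}$. The argument
$\V{P}$ is mostly dropped, so that $w=w(\V{P})$.


\section{Second order bounds on the kinetic energy}\label{sec-rb}

\subsection{A resolvent representation}

\noindent
Our estimates must be uniform as $m\downarrow0$. The absolute value is
not operator Lipschitz \cite{Kato}, but its second differences behave
well; compare \cite{AleksandrovPeller}. We therefore arrange that first
order terms cancel. We use the formula
\begin{equation}\label{for-T}
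T(s):=\sqrt{s^2+m^2}=m+\int_0^\infty\frac{s^2}{s^2+y^2}\,\vr(y)\,dy\,,
\qquad\vr(y):=\frac2\pi\Big(1-\frac{m^2}{y^2}\Big)_+^{1/2}.
\end{equation}
It follows from $z=\frac2\pi\int_0^\infty z^2(z^2+u^2)^{-1}du$, applied
with $z=T(s)$ and $z=m$, by the substitution $y^2=m^2+u^2$. Note that
$0\le\vr\le1$ and that $\vr=0$ on $(0,m)$.

For a self-adjoint operator $a$ and $y\in\RR\setminus\{0\}$, put
$R_a(y):=(a-iy)^{-1}$. Then
\begin{equation}\label{for-Im}
\langle a^2(a^2+y^2)^{-1}\rangle_\Psi
=\|\Psi\|^2-y\,\Im\SP{\Psi}{R_a(y)\Psi}\,.
\end{equation}
Let $b$ be self-adjoint as well, put $S:=b-a$, and suppose that
$R_a(\pm y)\Psi\in\dom(b)$. Then
$R_b(\pm y)\Psi=R_a(\pm y)\Psi-R_b(\pm y)SR_a(\pm y)\Psi$, and therefore
\begin{align}\nonumber
\SP{\Psi}{(R_b(y)-R_a(y))\Psi}=&-\SP{R_a(-y)\Psi}{SR_a(y)\Psi}\\
\label{second}
&+\SP{SR_a(-y)\Psi}{R_b(y)SR_a(y)\Psi}\,.
\end{align}

\begin{lem}\label{le-second}
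Let $\Psi\in\dom(a)$ be normalized and $y_0,M>0$. Suppose that, for
$|y|\ge y_0$, we have $R_a(y)\Psi\in\dom(b)$,
$\|SR_a(y)\Psi\|\le M/|y|$, and $\SP{R_a(-y)\Psi}{SR_a(y)\Psi}=0$. Then
$$
\big|\langle T(b)\rangle_\Psi-\langle T(a)\rangle_\Psi\big|
\le y_0+M^2/y_0\,.
$$
\end{lem}

\begin{proof}
The expressions \eqref{for-Im} for $a$ and for $b$ differ by at most $1$.
For $y\ge y_0$ they differ by at most $M^2/y^2$, by \eqref{second}. Now
use \eqref{for-T}.
\end{proof}

\noindent
For a normalized $\psi\in\sC$ we define
\begin{align}\label{def-Delta}
\Delta(\V{q})&:=\langle H(\V{P}+\V{q})+H(\V{P}-\V{q})-2H(\V{P})\rangle_\psi\,,
\\\label{def-v}
F_y&:=(1+iw/y)^{-1},\qquad
v(y):=\Big(\sum_{i=1}^3\|F_y\,\sigma_i\,F_y\,\psi\|^2\Big)^{1/2}.
\end{align}
The contraction $F_y=-iyR_w(y)$ is a smooth cutoff to $|w|\lesssim|y|$, and
$\vsigma=\nabla_{\V{P}}w$. Thus $v(y)$ measures the velocity of the Weyl
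operator at energies below $y$.

\begin{lem}\label{le-Delta}
If $m>0$, then $\Delta(\V{q})\le2|\V{q}|^2/m$. For all $m\ge0$, $L\ge1$,
and $|\V{q}|\le r$,
\begin{equation}\label{bd-Delta}
\Delta(\V{q})\le4r/L+4L^4r\sup_{r/L\le y\le Lr}v(y)\,.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{second} with $a=w$ and $b=b_\pm=w\pm S$, where
$S=\vsigma\cdot\V{q}$ has norm $|\V{q}|$. The first order terms cancel in
the sum. So the second difference of \eqref{for-Im} is bounded by
$|\V{q}|\sum_\pm\|R_{b_\pm}(y)SR_w(y)\psi\|$, which is at most
$2|\V{q}|^2/y^2$. It is also bounded by $2$. Finally,
$R_{b_\pm}=(1\mp R_{b_\pm}S)R_w$ and
$\|R_wSR_w\psi\|\le|\V{q}|\,v(y)/y^2$. Hence
$$
\Delta(\V{q})\le2\int_m^\infty\min\Big\{1,\ \frac{|\V{q}|^2}{y^2},\
\frac{|\V{q}|^2}{y^2}\Big(1+\frac{|\V{q}|}{y}\Big)v(y)\Big\}\,dy\,.
$$
The second entry gives the first assertion. For \eqref{bd-Delta} use the
three entries on $(0,r/L)$, $(Lr,\infty)$, and $[r/L,Lr]$, respectively.
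\end{proof}

\subsection{Splitting off one momentum scale}\label{ssec-split}

\noindent
Let $0<\mu\le\kappa$. As in \cite{Pizzo,KM} we write
$\sF=\sF'\otimes\sF_\mu$, where $\sF_\mu$ contains the photons in the
annulus $\{\mu/2\le|\V{k}|<\mu\}$. Let $N=N_\mu$ and $\V{p}$ be the number
and momentum operators in $\sF_\mu$, and let $\Omega$ be its vacuum. Let
$\V{G}^\mu$ be the restriction of $\V{G}$ to the annulus and
$\V{A}:=\vp(\V{G}^\mu)$. Then
\begin{equation}\label{bd-G}
\|\V{G}^\mu\|\le\const\,\mu\,,\qquad\|k_j\V{G}^\mu\|\le\const\,\mu^2,
\qquad\Hf\ge\Hf'+\mu N/2\,.
\end{equation}
A prime indicates that the annulus is omitted. Thus $w'(\V{P})$, $\Hf'$,
$H'(\V{P})$, and $\sC'$ are defined in $\CC^2\otimes\sF'$ as before, and
$\Sigma'$ is the infimum of $\langle H'(\V{P})\rangle_{\psi'}$ over all
$\V{P}$ and all normalized $\psi'\in\sC'$.

We shall vary the coupling to the annulus. For $t\in\RR$, put
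$$
\vpi_t:=-\V{p}+t\V{A}\,,\qquad w_t:=w'+\vsigma\cdot\vpi_t\,,\qquad
H_t:=T(w_t)+\Hf\,.
$$
The operators $w'$ and $w_t$ are again essentially self-adjoint on $\sC$,
by the same analytic vector argument. We have $w_\ee=w$ and
$H_\ee=H(\V{P})$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{le-domain}
Let $\sD:=\dom(w')\cap\dom(N)$ and $t\in\RR$. Then
$\sD=\dom(w_t)\cap\dom(N)$, and $w_t=w'+\vsigma\cdot\vpi_t$ on $\sD$.
Moreover, $R_{w_t}(y)$ maps $\dom(N)$ into $\sD$, and
\begin{equation}\label{bd-NR}
|y|\,\|N^{1/2}R_{w_t}(y)\,\eta\|
\le\|N^{1/2}\eta\|+\const\,|t|\,\mu\,\|\eta\|/|y|\,,\qquad\eta\in\dom(N)\,.
\end{equation}
\end{lem}


\section{A priori bounds on the photon number}\label{sec-number}

\noindent
We keep the notation of Subsection~\ref{ssec-split}.

\subsection{Comparison of ground state energies}

\noindent
Formally $H_t\ge H'(\V{P}+\vpi_t)+\mu N/2$, and $H'(\V{P}+\V{q})\ge\Sigma'$
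for every $\V{q}\in\RR^3$. The components of $\vpi_t$ do not commute,
however. We handle this as in the coherent state proof of the sharp
G\aa rding inequality.

\begin{lem}\label{le-garding}
We have $\Sigma\le\Sigma'+\const\,\ee\mu$. For all $t\in\RR$ and
$\V{P}\in\RR^3$, in the sense of forms on $\sC$,
\begin{equation}\label{garding}
H_t\ge\Sigma'+\mu N/4-\const\,(1+t^2)\,\mu\,.
\end{equation}
\end{lem}

\begin{proof}
{\em Step 1.} Let $\psi'\in\sC'$ be normalized. We apply
Lemma~\ref{le-second} with $a=w'$, $b=w$, and $\Psi=\psi'\otimes\Omega$.
The first order term vanishes because $\SP{\Omega}{\vpi_\ee\Omega}=0$, and
we may take $M=y_0=\const\,\ee\mu$. This gives
$\langle H(\V{P})\rangle_\Psi\le\langle H'(\V{P})\rangle_{\psi'}
+2\const\,\ee\mu$, which proves the first assertion.

\smallskip

\noindent{\em Step 2.} We add a variable $\vxi\in\RR^3$ and work in
$L^2(\RR^3_{\vxi})\otimes\CC^2\otimes\sF$. Let
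$\hat w:=w'+\vsigma\cdot(-i\nabla_{\vxi})$, defined by Fourier
transformation in $\vxi$ as the direct integral of the operators
$w'(\V{P}+\V{q})$. Let $U$ be multiplication by the unitaries
$$
U(\vxi):=e^{-i\vxi\cdot\V{p}}\,e^{it\vxi\cdot\V{A}},
$$
which act on $\sF_\mu$ only and preserve $\dom(N)$. Put
$b:=U^*\hat wU$ and $a:=1\otimes w_t$. The components of $\V{A}$ commute,
and on $\dom(N)$ we have
$$
e^{-it\vxi\cdot\V{A}}\,p_j\,e^{it\vxi\cdot\V{A}}
=p_j+t\,\vp(ik_j\,\vxi\cdot\V{G}^\mu)
+\tfrac{t^2}{2}\SP{\vxi\cdot\V{G}^\mu}{k_j\,\vxi\cdot\V{G}^\mu}\,.
$$
The last term is zero, since $\sum_\lambda(\vxi\cdot\veps_\lambda)^2$ is
even in $\V{k}$. Let $g\in C_0^\infty(\RR^3)$ and $\eta\in\sD$. Then
$g(\vxi)U(\vxi)\eta$ is continuously differentiable in $\vxi$ and
continuous in the graph norm of $w'$. Hence $g\otimes\eta\in\dom(b)$, and
on such vectors
$$
S=b-a=\sum_{j=1}^3\sigma_j
\big(-i\partial_{\xi_j}-t\,\vp(ik_j\,\vxi\cdot\V{G}^\mu)\big)\,.
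$$

\smallskip

\noindent{\em Step 3.} Fix a real, even, normalized
$g_0\in C_0^\infty(\RR^3)$. Let $g:=d^{-3/2}g_0(\cdot/d)$ with
$d:=s/((1+|t|)\mu)$, where $s\in(0,1]$ is chosen below. Let $\psi\in\sC$
be normalized and $\Psi:=g\otimes\psi$. By Lemma~\ref{le-domain},
$R_a(y)\Psi\in\dom(b)$. The first order term in \eqref{second} vanishes,
since $\int g\nabla g=\int\vxi\,g^2=0$. By \eqref{bd-G},
$$
\|S(g\otimes\eta)\|\le\const\,\big(d^{-1}\|\eta\|
+|t|\,d\,\mu^2\|(N+1)^{1/2}\eta\|\big)\,.
$$
In view of \eqref{bd-NR}, Lemma~\ref{le-second} applies with $y_0=\mu$ and
$M=\const\,\mu\,((1+|t|)/s+s\|N^{1/2}\psi\|)$. It yields
\begin{equation}\label{garding2}
\langle T(w_t)\rangle_\psi\ge\langle T(b)\rangle_\Psi
-\const_1\,\mu\,\big((1+t^2)/s^2+s^2\langle N\rangle_\psi\big)\,.
\end{equation}
The function $U\Psi$ and its Fourier transform take values in
$\mathscr{L}\otimes\sF_\mu$, where $\mathscr{L}\subset\sC'$ is a closed
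subspace with bounded photon number and bounded photon momenta. Since $U$
commutes with $\Hf'$, the definition of $\Sigma'$ gives
$$
\langle T(b)\rangle_\Psi+\langle\Hf'\rangle_\psi
=\langle T(\hat w)+\Hf'\rangle_{U\Psi}\ge\Sigma'\,.
$$
We combine this with \eqref{bd-G} and \eqref{garding2}, and choose $s$ so
that $\const_1s^2\le1/4$.
\end{proof}

\subsection{The dependence on the charge}

\noindent
Lemma~\ref{le-garding} bounds the number of photons per scale by
$\const\,(1+\ee^2)$. To obtain the power $\ee^{-2}$ in our theorems we need
the bound $\const\,\ee^2$ for small charges as well. We prove it on those
scales on which the spectral measure of $w$ has little weight. For
$\eta\in\CC^2\otimes\sF$ and $y>0$, put
$$
\ell_\eta(y):=\big\|\min\{|w|/y,\,y/|w|\}\,\eta\big\|\,.
$$
Summing two geometric series in the spectral theorem, we get
\begin{equation}\label{sum-ell}
\sum_{i\in\ZZ}\ell_\eta(2^iy)^2\le3\,\|\eta\|^2.
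\end{equation}

\begin{prop}\label{prop-number}
Let $\psi\in\sC$ be normalized,
$\langle H(\V{P})\rangle_\psi\le\Sigma+\Lambda$, and
$0<\Lambda\le\mu\le\kappa$. Then
$$
\langle N_\mu\rangle_\psi\le\const\,\big(\ee^2+\Lambda/\mu+\ell_\psi(\mu)^2\big)\,.
$$
\end{prop}

\begin{proof}
Lemma~\ref{le-garding} with $t=\ee$ gives
$\langle N\rangle_\psi\le\const\,(1+\ee^2)$. So we may assume that $\ee$ is
smaller than any given universal constant. All inequalities between
operators below are meant as forms on $\sC$.

\smallskip

\noindent{\em Step 1.} We smooth $T$ on the scale $\mu$. Let $\wt\vr$ be
the measure obtained from $\vr(y)\,dy$ by moving all its mass in
$(0,\mu/4)$ to the point $\mu/4$. Define $\wt T$ by \eqref{for-T} with
$\wt\vr$ in place of $\vr(y)\,dy$. Then
$$
T(s)-\wt T(s)=\int_0^{\mu/4}
\Big(\frac{s^2}{s^2+y^2}-\frac{s^2}{s^2+\mu^2/16}\Big)\vr(y)\,dy\,,
$$
so that
\begin{equation}\label{TT}
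0\le T-\wt T\le\mu/4\,,\qquad
\|(T-\wt T)(w)\,\psi\|\le\const\,\mu\,\ell_\psi(\mu)\,.
\end{equation}
Put $\wt H_t:=\wt T(w_t)+\Hf$ and $K:=\wt H_0-\Sigma'+\mu$. The form $K$
does not couple different eigenspaces of $N$. For fixed momenta
$\V{k}_1,\ldots,\V{k}_n$ of the photons in the annulus, $H_0$ acts as
$H'(\V{P}-\sum\V{k}_i)+\sum|\V{k}_i|$. Therefore,
\begin{equation}\label{bd-K}
K\ge3\mu/4+\mu N/2\,.
\end{equation}

\smallskip

\noindent{\em Step 2.} Let $\phi\in\sC$. We apply \eqref{second} with
$a=w_0$, $b=w_t$, and $S=t\,\vsigma\cdot\V{A}$. Since $w_0$ commutes with
$N$, we have
$\|SR_a(y)\phi\|\le\const\,|t|\mu\|(N+1)^{1/2}\phi\|/|y|$. Moreover,
$\int y^{-2}d\wt\vr\le\const/\mu$. Integrating, we find a real number
$\mathfrak{d}(\phi)$, independent of $t$, such that
$$
\big|\langle\wt H_t-\wt H_0\rangle_\phi-t\,\mathfrak{d}(\phi)\big|
\le\const\,t^2\mu\,\langle N+1\rangle_\phi
\le\const\,t^2\langle K\rangle_\phi\,.
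$$
By \eqref{garding} and \eqref{TT}, $\wt H_{\pm1}\ge\Sigma'-\const\,\mu$.
Taking $t=\pm1$ above, we conclude that
$|\mathfrak{d}(\phi)|\le\const\,\langle K\rangle_\phi$. Taking $t=\ee\le1$,
we arrive at
\begin{equation}\label{rb-K}
\pm(\wt H_\ee-\wt H_0)\le\const_2\,\ee\,K\,.
\end{equation}

\smallskip

\noindent{\em Step 3.} Put $W:=H(\V{P})-\Sigma\ge0$ and
$\wt W:=\wt H_\ee-\Sigma$. By \eqref{rb-K} and
$\Sigma\le\Sigma'+\const\,\ee\mu$,
$$
W\ge\wt W\ge(1-\const_2\ee)\,K-(1+\const\,\ee)\,\mu\,.
$$
For small $\ee$ this has two consequences. First,
$\langle K\rangle_\psi\le\const\,\mu$. Second, $\wt W\ge K/10$ on vectors
with $N\ge1$, because $K\ge5\mu/4$ on such vectors.

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the component with $N=0$, and
let $x^2:=\langle\wt W\rangle_{\psi_1}$ with $x\ge0$. Then
$\langle K\rangle_{\psi_1}\le10x^2$, $\mu\|\psi_1\|^2\le8x^2$, and
$\langle W\rangle_{\psi_1}\le3x^2$. Since
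$\SP{\psi_1}{\wt H_0\psi_0}=0$, we have
$$
x^2=\SP{\psi_1}{W\psi}-\SP{\psi_1}{(T-\wt T)(w)\psi}
-\SP{\psi_1}{(\wt H_\ee-\wt H_0)\psi_0}\,.
$$
We bound the first term by the Cauchy--Schwarz inequality for $W$, the
second by \eqref{TT}, and the third by \eqref{rb-K} and
$\langle K\rangle_{\psi_0}\le\langle K\rangle_\psi$. This gives
$$
x^2\le\const\,x\,\big(\Lambda^{1/2}+\mu^{1/2}\ell_\psi(\mu)+\mu^{1/2}\ee\big)\,.
$$
The assertion follows, as
$\mu\langle N\rangle_\psi/2\le\langle K\rangle_{\psi_1}\le10x^2$.
\end{proof}


\section{The velocity at zero energy}\label{sec-velocity}

\subsection{A soft photon identity}

\noindent
To compare different scales we refer all annuli to
$\mathcal{S}:=\{1/2\le|\V{k}|<1\}\times\ZZ_2$. For $h\in L^2(\mathcal{S})$,
put $h_\mu(\V{k},\lambda):=\mu^{-3/2}h(\V{k}/\mu,\lambda)$ and
$$
\alpha(h):=a(h_\mu)/\ee\,,\qquad\cN:=N_\mu/\ee^2,\qquad
\V{g}(h):=\int_{\mathcal{S}}\bar h\,\V{G}_0\,,
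$$
where $\V{G}_0:=2^{-1/2}(2\pi)^{-3/2}|\V{k}|^{-1/2}\veps_\lambda(\V{k})$ on
$\mathcal{S}$. The canonical commutation relations give
$[\alpha(h),\vpi_\ee]=\mu\,(\V{g}(h)-\alpha(\V{k}h))$. Since $\alpha(h)$ and
$w'$ act on different tensor factors, it follows that, for
$\phi,\phi'\in\sD$,
\begin{equation}\label{soft}
\SP{\alpha(h)^*\phi}{w\,\phi'}-\SP{w\,\phi}{\alpha(h)\phi'}
=\mu\,\SP{\phi}{\vsigma\cdot(\V{g}(h)-\alpha(\V{k}h))\,\phi'}\,.
\end{equation}
The function $\V{g}$ depends neither on $\ee$ nor on $\mu$. We write
$\chi_y:=(1+w^2/y^2)^{-1}=F_yF_{-y}$ and
$\|\eta\|_*:=\|\eta\|+\|\cN^{1/2}\eta\|$.

\begin{lem}\label{le-soft}
Let $y\ge\mu$, $\|h\|\le1$, and $\zeta,\eta\in\dom(N)$. Then
\begin{align}\label{soft1}
\|\chi_y\eta\|_*&\le\|\eta\|_*+\const\,(\mu/y)\,\|\eta\|\,,\\
\label{soft2}
\|\alpha(h)\chi_y\eta-\chi_y\alpha(h)\eta\|&\le\const\,(\mu/y)\,\|\eta\|_*\,.
\end{align}
If $\|\zeta\|_*,\|\eta\|_*\le B$, then
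\begin{align}\nonumber
\Big|\sum_{i=1}^3\SP{\chi_y\sigma_i\chi_y\,\zeta}{&(g_i(h)-\alpha(k_ih))\,\eta}\Big|
\\\label{soft3}
&\le\const\,B^2\,\frac\mu y
+\const\,B\,\frac{y}{\eb\,\mu}\,\big(\ell_\zeta(y)+\ell_\eta(y)\big)\,.
\end{align}
\end{lem}

\begin{proof}
By \eqref{bd-NR}, the bound \eqref{soft1} holds for $F_{\pm y}$ in place of
$\chi_y$, and hence for $\chi_y$. Next, insert $\phi=R_w(\mp y)\zeta$ and
$\phi'=R_w(\pm y)\eta$ into \eqref{soft}. As $\zeta$ ranges over a dense
set, we obtain
$$
[\alpha(h),R_w(\pm y)]\,\eta=-\mu\,R_w(\pm y)\,
\vsigma\cdot(\V{g}(h)-\alpha(\V{k}h))\,R_w(\pm y)\,\eta\,.
$$
Together with $\|\alpha(f)\phi\|\le\|f\|\,\|\cN^{1/2}\phi\|$ this proves
\eqref{soft2} for $F_{\pm y}$, and hence for $\chi_y$.

Finally, insert $\phi=\chi_y\zeta$ and $\phi'=\chi_y\eta$ into
\eqref{soft}. We have $\|w\phi\|\le y\,\ell_\zeta(y)$ and
$\|w\phi'\|\le y\,\ell_\eta(y)$. Moreover,
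$\|\alpha(h)\phi'\|\le\const\,B$ and
$$
\|\alpha(h)^*\phi\|\le\|(\cN+\ee^{-2})^{1/2}\phi\|\le\const\,B/\eb\,.
$$
So the scalar product on the right side of \eqref{soft} is bounded by the
last term in \eqref{soft3}. Commuting $\alpha(k_ih)$ with $\chi_y$ by means
of \eqref{soft2} produces the other term.
\end{proof}

\subsection{The number of scales with non-zero velocity}

\noindent
The next theorem is the core of the paper. Recall the definition
\eqref{def-v} of $v(y)$.

\begin{thm}\label{thm-velocity}
For every $\delta>0$ there is $n_0$ with the following property. Let
$\ee,\kappa,\Lambda>0$, $m\ge0$, $\V{P}\in\RR^3$, and let $\psi\in\sC$ be
normalized with $\langle H(\V{P})\rangle_\psi\le\Sigma+\Lambda$. Then the set
$$
\{y\in[\Lambda/\eb^2,\kappa]:\ v(y)\ge\delta\}
$$
contains at most $n_0/\eb^2$ points whose mutual ratios are at least $2$.
\end{thm}

\begin{proof}
Suppose not. For every $\nu\in\NN$ we then find data
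$\ee,\kappa,\Lambda,m,\V{P},\psi$ for which the set contains more than
$6\nu^2/\eb^2$ such points. Put $J:=\lceil\nu/\eb^2\rceil$. Keeping every
$3J$-th point, we obtain
$$
\kappa\ge Y_1>\dots>Y_\nu\ge\Lambda/\eb^2,\qquad
Y_j/Y_{j+1}\ge2^{3J},\qquad v(Y_j)\ge\delta\,.
$$
All these objects depend on $\nu$, which we suppress in the notation. In
Step~1 all limits refer to $\nu\to\infty$ at fixed $j$.

\smallskip

\noindent{\em Step 1: Choice of the annuli.}
For $j=1,\ldots,\nu-1$ we successively choose
$$
\mu_j\in\{2^{-i}Y_j:\ J<i\le2J\}\,,\qquad\text{and put}\quad
y_j:=2^j\mu_j\,,\quad\chi_j:=\chi_{y_j}\,.
$$
Given $\mu_1,\ldots,\mu_{j-1}$, let $\cW_j$ be the set of products of at
most $j$ factors taken from
$\sigma_1,\sigma_2,\sigma_3,\chi_1,\ldots,\chi_{j-1}$. Its cardinality is
bounded independently of $\nu$. By \eqref{sum-ell}, one of the $J$
candidates for $\mu_j$ satisfies
\begin{equation}\label{pigeon}
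\ell_\psi(\mu_j)^2+\sum_{M\in\cW_j}\ell_{M\psi}(y_j)^2
\le\frac{3(1+|\cW_j|)}{J}\le\frac{3(1+|\cW_j|)}{\nu}\,\eb^2.
\end{equation}
We fix this choice. The scales are well separated:
\begin{equation}\label{ratios}
y_j/Y_j\to0\,,\qquad Y_{j+1}/\mu_j\to0\,.
\end{equation}

Let $\alpha_j$, $\cN_j$, and $\|\cdot\|_*$ refer to the annulus of radius
$\mu_j$. We have $\Lambda/\mu_j\le\eb^2$. So \eqref{pigeon} and
Proposition~\ref{prop-number} give a universal constant $B$ such that
\begin{equation}\label{bd-B}
\|\psi\|_*\le B\,,\quad\text{for all sufficiently large $\nu$.}
\end{equation}
If $l<j$, then $\mu_j/y_l\to0$. Hence \eqref{soft1} and \eqref{soft2} imply,
for $M\in\cW_j$,
$$
\limsup\|M\psi\|_*\le B\,,\qquad
\|\alpha_j(h)M\psi-M\alpha_j(h)\psi\|\to0\,.
$$
We now apply \eqref{soft3} with $y=y_j$, $\zeta=M\psi$, and $\eta=M'\psi$,
where $M,M'\in\cW_j$. Its last term tends to zero by \eqref{pigeon}. Thus,
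for $\|h\|\le1$,
\begin{equation}\label{prelimit}
\limsup\Big|\sum_{i=1}^3\SP{\chi_j\sigma_i\chi_jM\psi}
{M'(g_i(h)-\alpha_j(k_ih))\,\psi}\Big|\le\const\,B^2\,2^{-j}.
\end{equation}

\smallskip

\noindent{\em Step 2: Passage to the limit.}
Fix a free ultrafilter on $\NN$, and let $\sH$ be the corresponding
ultrapower of $\CC^2\otimes\sF$; see, e.g., \cite{Heinrich}. This is the
Hilbert space of bounded sequences $(\eta_\nu)$, modulo null vectors, with
the ultralimit of $\SP{\eta_\nu}{\eta_\nu'}$ as scalar product. Uniformly
bounded sequences of operators act on $\sH$, compatibly with products and
adjoints. A sequence tending to zero in norm acts as zero. Finitely many
terms of a sequence are irrelevant.

From now on $\psi$, $\sigma_i$, and $\chi_j$ denote the classes of the
corresponding sequences. Let $F_j$ and $\Pi_j$ be the classes of
$F_{Y_j}$ and $1_{[-Y_j,Y_j]}(w)$. The projections $\Pi_j$ decrease, so they
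have a strong limit $\Pi$ as $j\to\infty$. Let $X_j$ be $\chi_j$ or $F_j$.
By \eqref{ratios},
$$
X_j\Pi_{j+1}=\Pi_{j+1}\,,\qquad X_j(1-\Pi_{j-1})=0\,.
$$
Hence $X_j-\Pi=X_j(\Pi_{j-1}-\Pi)$, and $X_j\to\Pi$ strongly. Define bounded
self-adjoint operators
$$
V_i:=\Pi\,\sigma_i\,\Pi\,,\qquad i=1,2,3\,.
$$
Both $\chi_j\sigma_i\chi_j$ and $F_j\sigma_iF_j$ converge strongly to $V_i$.
Since $v(Y_j)\ge\delta$,
\begin{equation}\label{V-large}
\sum_{i=1}^3\|V_i\psi\|^2\ge\delta^2.
\end{equation}
We shall show that, on the contrary, $V_i\psi=0$.

\smallskip

\noindent{\em Step 3: The limiting identity.}
Let $z_j(h)\in\sH$ be the class of $\alpha_j(h)\psi$. For every finite
orthonormal family $\{h_n\}$ we have $\sum_n\|z_j(h_n)\|^2\le B^2$, by
\eqref{bd-B}. So the anti-linear map $z_j$ is Hilbert--Schmidt, that is,
$z_j(h)=\int_{\mathcal{S}}\bar h\,z_j$ with a function
$z_j\in L^2(\mathcal{S},\sH)$ of norm at most $B$. Along a subsequence of
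$j$'s these functions converge weakly to some $z$, and
\begin{equation}\label{bd-z}
\int_{\mathcal{S}}\|z\|^2\le B^2.
\end{equation}

By a {\em monomial} we mean an operator $M=V_{i_1}\cdots V_{i_d}\Pi$ with
$d\ge0$. For $l\in\NN$, let
$$
M_l:=(\chi_l\sigma_{i_1}\chi_l)\cdots(\chi_l\sigma_{i_d}\chi_l)\,\chi_l\,.
$$
Then $M_l\to M$ and $M_l^*\to M^*$ strongly as $l\to\infty$. For fixed $l$,
the product $M_l$ belongs to $\cW_j$ for all large $j$. Given two monomials
$M$ and $M'$, we thus infer from \eqref{prelimit} that, for large $j$,
$$
\Big|\sum_{i=1}^3\SP{(M_l')^*\chi_j\sigma_i\chi_jM_l\,\psi}
{g_i(h)\psi-z_j(k_ih)}\Big|\le\const\,B^2\,2^{-j}.
$$
Let $j\to\infty$ along the subsequence. The left vectors converge in norm
and the right vectors converge weakly. Afterwards let $l\to\infty$. The
result is
$$
\sum_{i=1}^3\SP{M\psi}{V_iM'(g_i(h)\psi-z(k_ih))}=0\,,\qquad
h\in L^2(\mathcal{S})\,.
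$$

Let $\sH_0$ be the closed span of all vectors $M\psi$. It is contained in
the range of $\Pi$, it contains $\psi_0:=\Pi\psi$, and it reduces each
$V_i$. We replace $z$ by its orthogonal projection onto $\sH_0$, which
preserves \eqref{bd-z} and the last identity. As $h$ is arbitrary and there
are only countably many monomials, we conclude that, for almost every
$(\V{k},\lambda)\in\mathcal{S}$,
\begin{equation}\label{key}
\big(\V{V}\cdot\V{G}_0(\V{k},\lambda)\big)\,Q\,\psi_0
=(\V{V}\cdot\V{k})\,Q\,z(\V{k},\lambda)\,,
\end{equation}
for every non-commutative polynomial $Q$ in $V_1,V_2,V_3$.

\smallskip

\noindent{\em Step 4: The velocities commute.}
Fix $(\V{k},\lambda)$ such that \eqref{key} holds, and put
$X:=\V{V}\cdot\V{k}$ and $X':=\V{V}\cdot\V{G}_0$. We use \eqref{key} first
with $XQ$ and then with $Q$:
$$
X'X\,Q\psi_0=X^2Q\,z=XX'\,Q\psi_0\,.
$$
Thus $[X,X']=0$ on $\sH_0$. Now
$[X,X']=(\V{k}\times\V{G}_0)\cdot([V_2,V_3],[V_3,V_1],[V_1,V_2])$. The
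vectors $\V{k}\times\V{G}_0(\V{k},\lambda)$ span $\RR^3$ when
$(\V{k},\lambda)$ ranges over a set of full measure. Hence $V_1,V_2,V_3$
commute on $\sH_0$.

\smallskip

\noindent{\em Step 5: The velocities vanish.}
Let $\tau$ be the joint spectral measure of $V_1,V_2,V_3$ in $\psi_0$. By
\eqref{key} with $Q=1$ we have $X'\psi_0=Xz$. For $s>0$ it follows that
$$
\|z(\V{k},\lambda)\|^2\ge\|(X^2+s^2)^{-1/2}X'\psi_0\|^2
=\int\frac{(\V{u}\cdot\V{G}_0(\V{k},\lambda))^2}{(\V{u}\cdot\V{k})^2+s^2}
\,d\tau(\V{u})\,.
$$
We sum over $\lambda$, integrate over $\V{k}$, and let $s\downarrow0$. By
\eqref{bd-z} and monotone convergence,
$$
\int\Big(\int_{1/2\le|\V{k}|<1}
\frac{|\V{u}|^2-(\V{u}\cdot\V{k})^2/|\V{k}|^2}{|\V{k}|\,(\V{u}\cdot\V{k})^2}
\,d^3\V{k}\Big)\,1_{\V{u}\ne\V{0}}\,d\tau(\V{u})<\infty\,.
$$
For every $\V{u}\ne\V{0}$ the inner integral diverges at the plane
$\V{u}\cdot\V{k}=0$. So $\tau$ is concentrated at $\V{0}$, and
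$V_i\psi=V_i\psi_0=0$. This contradicts \eqref{V-large}.
\end{proof}


\section{The mass shell and the binding energy}\label{sec-final}

\noindent
We first combine Lemma~\ref{le-Delta} with Theorem~\ref{thm-velocity}.
Recall the definition \eqref{def-Delta} of $\Delta$.

\begin{prop}\label{prop-Delta}
For every $\delta>0$ there is $n_1$ with the following property. Let
$\ee,\kappa,\Lambda>0$, $m\ge0$, $\V{P}\in\RR^3$, and let $\psi\in\sC$ be
normalized with $\langle H(\V{P})\rangle_\psi\le\Sigma+\Lambda$. Then
$\sup_{|\V{q}|\le r}\Delta(\V{q})\le\delta r$ for all but at most
$n_1/\eb^2$ of the numbers $r=2^{-i}\kappa\ge\Lambda$, $i\in\NN_0$.
\end{prop}

\begin{proof}
Choose $L=2^p$, $p\in\NN$, with $4/L\le\delta/2$. If $r$ is exceptional, then
\eqref{bd-Delta} yields $y\in[r/L,Lr]$ with $v(y)\ge\delta/(8L^4)$. Discard
the exceptional $r$ with $r>\kappa/L$ or $r<L\Lambda/\eb^2$. There are at
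most $2p+1+\log_2(\eb^{-2})$ of them. Among the remaining ones keep every
$(2p+1)$-th. The corresponding points $y$ lie in $[\Lambda/\eb^2,\kappa]$ and
have mutual ratios at least $2$. Theorem~\ref{thm-velocity} bounds their
number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-binding}]
As in \cite{KM2}, we localize an approximate minimizer of a fiber
Hamiltonian. Fix a normalized Schwartz function $u$ whose Fourier transform
is even and supported in the unit ball. Put
$c_u:=\int|u(\V{x})|^2|\V{x}|^{-1}d^3\V{x}$ and
$u_r(\V{x}):=r^{3/2}u(r\V{x})$. Given $\Lambda>0$, choose $\V{P}$ and a
normalized $\psi\in\sC$ with
$\langle H(\V{P})\rangle_\psi\le\Sigma+\Lambda$. The vector
$\Psi(\V{x}):=u_r(\V{x})\,e^{i(\V{P}-\Pf)\cdot\V{x}}\psi$ is an admissible
trial state, and
$$
\langle\mathbb{H}-\gamma/|\V{x}|\rangle_\Psi
=\int|\hat u_r(\V{q})|^2\langle H(\V{P}+\V{q})\rangle_\psi\,d^3\V{q}
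-\gamma\,c_u\,r\,.
$$
Since $|\hat u_r|^2$ is even, we obtain
\begin{equation}\label{trial}
\Eb\ge\gamma\,c_u\,r-\tfrac12\sup_{|\V{q}|\le r}\Delta(\V{q})-\Lambda\,.
\end{equation}

If $m>0$, we use $\Delta(\V{q})\le2r^2/m$, take $r=\gamma c_um/2$, and let
$\Lambda\downarrow0$. This gives $\Eb\ge\gamma^2c_u^2m/4$.

For any $m\ge0$, we apply Proposition~\ref{prop-Delta} with
$\delta=\gamma c_u$. Put $I:=\lfloor n_1/\eb^2\rfloor$, and let
$\Lambda\le2^{-I}\kappa$. At least one of the numbers $r=2^{-i}\kappa$,
$0\le i\le I$, is not exceptional. Hence
$\Eb\ge\gamma c_u2^{-I-1}\kappa-\Lambda$. Let $\Lambda\downarrow0$ and use
$I\le n_1(1+\ee^{-2})$. The mean of the two lower bounds gives
\eqref{main-binding}. The last assertion of the theorem follows by taking
logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shell}]
We always have $E(\V{P}+\V{q})-E(\V{P})\ge-\Lambda$, so only the upper bound
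can fail. Let $\mathcal{I}$ be a finite, non-empty set of scales
$r\ge\Lambda$ on which it fails. Choose $0<s<\min\mathcal{I}$ so small that
the left side of \eqref{main-shell} exceeds $\Lambda+\delta r+2s$ for each
$r\in\mathcal{I}$. Choose a normalized $\psi\in\sC$ with
$\langle H(\V{P})\rangle_\psi\le E(\V{P})+s$. Then
$$
E(\V{P}+\V{q})\le2E(\V{P})+2s+\Delta(\V{q})-E(\V{P}-\V{q})
\le E(\V{P})+\Lambda+2s+\Delta(\V{q})\,.
$$
So $\sup_{|\V{q}|\le r}\Delta(\V{q})>\delta r$ for each $r\in\mathcal{I}$. All
elements of $\mathcal{I}$, except possibly the smallest, are at least
$\Lambda+s$. Proposition~\ref{prop-Delta}, applied with $\Lambda+s$, gives
$|\mathcal{I}|\le1+n_1/\eb^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-limit}]
(1): Let $\Lambda:=\sup_\nu(E_\nu(\V{P}_\nu)-\Sigma_\nu)$. Then
$\cE\ge-\Lambda$. If $\cE$ is not $o(|\V{q}|)$, we find $\delta>0$ and vectors
$\V{q}_1,\V{q}_2,\ldots$ with
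$$
|\V{q}_1|>\Lambda\,,\qquad|\V{q}_{i+1}|\ge4|\V{q}_i|\,,\qquad
\cE(\V{q}_i)>\Lambda+2\delta|\V{q}_i|\,.
$$
For fixed $i$ and large $\nu$, the interval $[|\V{q}_i|,2|\V{q}_i|)$ contains a
number $2^{-j}\kappa_\nu$, $j\in\NN_0$, at which \eqref{main-shell} fails. So
the number of exceptional scales is unbounded in $\nu$. This contradicts
Theorem~\ref{thm-shell}, since $\inf_\nu\ee_\nu>0$.

A convex function of sublinear growth is constant, and $\cE(\V{0})=0$. Finally,
Lemma~\ref{le-Delta}, applied to approximate minimizers of $H(\V{Q})$, gives
$$
E(\V{Q}+\V{q})+E(\V{Q}-\V{q})-2E(\V{Q})\le2|\V{q}|^2/m\,,\qquad
\V{Q},\V{q}\in\RR^3.
$$
If $m_\nu\to\infty$, then $j\mapsto\cE(j\V{q})$ is therefore concave on $\ZZ$.
Being bounded below, it is constant.

\smallskip

\noindent(2): Apply Theorem~\ref{thm-shell} with $\Lambda=0$. For each
$\delta>0$ only finitely many scales are exceptional.

\smallskip

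\noindent(3): Write $E_{\kappa,m}$ and $\Sigma_{\kappa,m}$ to display the
parameters. Dilation of the photon momenta gives
$E_{\kappa,0}(\V{P})=\kappa E_{1,0}(\V{P}/\kappa)$. Moreover,
$0\le E_{\kappa,m}-E_{\kappa,0}\le m$. Hence
$$
E_{\kappa,m}(\kappa\V{P}_*+\V{q})-\Sigma_{\kappa,m}
\le m+\kappa\,\big(E_{1,0}(\V{P}_*+\V{q}/\kappa)-\Sigma_{1,0}\big)\,.
$$
By (2), the last term tends to zero uniformly for $|\V{q}|\le R$.
\end{proof}


\appendix

\section{Some properties of the Weyl operator}\label{app}

\begin{proof}[Proof of Lemma~\ref{le-domain}]
The operator $\vsigma\cdot\vpi_t$ is defined and symmetric on $\dom(N)$. For
$\eta\in\dom(N)$ and $\phi\in\sC$,
$$
\SP{w_t\phi}{\eta}=\SP{w'\phi}{\eta}+\SP{\phi}{\vsigma\cdot\vpi_t\,\eta}\,.
$$
Since $\sC$ is a core for both $w_t$ and $w'$, the vector $\eta$ belongs to
$\dom(w_t)$ if and only if it belongs to $\dom(w')$. In that case
$w_t\eta=w'\eta+\vsigma\cdot\vpi_t\eta$.

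Put $K_n:=\min\{N,n\}$ and let $s\in\{1/2,1\}$. The bounded operator $K_n^s$
leaves $\sC$ invariant and commutes with $w'$ and $\V{p}$. Thus
$[K_n^s,w_t]=t\,\vsigma\cdot[K_n^s,\V{A}]$ on $\sC$. Recall that $a(f)$ has norm
at most $\sqrt j\,\|f\|$ on the $j$-photon sector, and note that
$\sqrt j\,(\sqrt j-\sqrt{j-1})\le1$. Together with \eqref{bd-G} this gives,
uniformly in $n$,
$$
\|[K_n^{1/2},w_t]\|\le\const\,|t|\mu\,,\qquad
\|[K_n,w_t]\,(K_n+1)^{-1/2}\|\le\const\,|t|\mu\,.
$$
For each $n$ both commutators are bounded. Hence $K_n^s$ preserves
$\dom(w_t)$ and, with $R:=R_{w_t}(y)$,
$$
K_n^sR=RK_n^s-R\,[K_n^s,w_t]\,R\,.
$$
For $s=1/2$, monotone convergence as $n\to\infty$ yields \eqref{bd-NR}. For
$s=1$, the same identity and \eqref{bd-NR} show that $\|K_nR\eta\|$ is bounded
in $n$ whenever $\eta\in\dom(N)$. So $R\eta\in\dom(N)\cap\dom(w_t)=\sD$.
\end{proof}


\end{document}
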